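\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mu}{\widetilde{M}}
\DeclareMathOperator{\Var}{Var}

\title{Variation created and destroyed\\[2mm] by the centered maximal operator on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The centered Hardy--Littlewood maximal operator $M$ destroys variation by filling the valleys of a function, and creates variation at new local maxima. It is shown that the variation created is at most an absolute constant times the variation destroyed. It follows that for an absolute $\theta>0$ and all functions of bounded variation
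\[ \theta\Var(Mf)+(1-\theta)\Var(\Mu f)\le \Var(f),\]
where $\Mu$ is the uncentered operator. The constant one on the right is the best possible. The result strengthens Kurka's theorem on the boundedness of $M$ in variation, and has a counterpart on the integers. The conjectured inequality $\Var(Mf)\le\Var(f)$, which is the case $\theta=1$, is not proved here.
\end{abstract}

\section{Introduction}

The regularity of the centered maximal function
\[ Mf(x)=\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|f(y)|\,dy \]
has been studied since 1997, when Kinnunen \cite{Kin97} proved that $M$ is bounded on $W^{1,p}$ for $p>1$. Haj{\l}asz and Onninen \cite{HO04} asked what happens to the gradient when $p=1$.

On the line the first answers concerned the uncentered operator $\Mu$, where the supremum runs over all open intervals containing $x$. Tanaka \cite{Tan02} obtained a gradient bound, and Aldaz and P\'erez L\'azaro \cite{AP07} proved the sharp inequality $\Var(\Mu f)\le\Var(f)$. The underlying reason is that $\Mu f$ has \emph{no strict local maxima detached from $|f|$}. The same mechanism works for the heat and Poisson maximal functions (\cite{CS13}) and for nontangential maximal functions of aperture at least $1/3$ (\cite{Ram19}).

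The function $Mf$ may have such maxima. Kurka \cite{Kur15} showed that nevertheless
\begin{equation}\label{kurka}
\Var(Mf)\le C\Var(f),
\end{equation}
with $C=240004$, and Temur \cite{Tem13} carried the result over to the integers. It is conjectured that $C=1$ (see \cite{BCHP12}, \cite{Car19}). This was confirmed by Bilz and Weigt \cite{BW21} for indicator functions and, more generally, for $f\ge0$ satisfying $f=0$ or $f=Mf$ almost everywhere, and by Hagelstein, Kosz and Stempak \cite{HKS24} for step functions with gaps between the steps. The general case is listed as open in \cite{CW26}. Endpoint bounds in higher dimensions have recently appeared in \cite{OAI26} and \cite{Long26}.

An estimate of the form (\ref{kurka}) compares the new maxima of $Mf$ with \emph{all} of the variation of $f$. The conjecture asks for more. A tall and thin peak of $f$, or a deep and wide valley, is reproduced almost entirely in $Mf$, and so cannot compensate for anything. Only the variation which is \emph{destroyed} by $M$ is available, and it may be an arbitrarily small fraction of $\Var(f)$. Moreover, the compensation need not take place locally, as is shown by an example in \cite{BW21}.

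In the present paper we prove that the destroyed variation does control the created one, for every $f$ of bounded variation (Theorem \ref{main}). We obtain a large absolute constant where the conjecture predicts one. Thus we do not settle the conjecture, nor do we lower the numerical value of $C$ in (\ref{kurka}). What we gain is an inequality in which $\Var(f)$ has the coefficient one, for instance
\begin{equation}\label{intro}
\Var(Mf)\le \Var(f)+C\big(\Var(f)-\Var(\Mu f)\big).
\end{equation}

Section \ref{secdef} defines the two quantities to be compared. In Section \ref{secdips} we bound the destroyed variation from below in terms of the primitive of $f$.

Section \ref{secmain} contains the main estimate. The sorting of maxima by the dyadic size and position of their averaging intervals, and the search for oscillation near the ends of these intervals, go back to Kurka \cite{Kur15}. The new ingredient is Lemma \ref{key}, by which $n$ similar maxima destroy at least $c\,n^{11/10}$ times their height.

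In Section \ref{secext} we derive (\ref{intro}) and a bound for functions on the integers.

\section{Definition of the created and the destroyed variation}\label{secdef}

Let us fix the notation.
\begin{enumerate}
\item $\Var(g)=\sup\sum_i|g(x_i)-g(x_{i-1})|$, where the supremum is over finite increasing sequences.
\item $f:\R\to[0,+\infty)$ is right-continuous and $\Var(f)<+\infty$. This is no restriction, for passing to the right-continuous version of $|f|$ preserves $Mf$ and $\Mu f$ and does not increase $\Var(f)$.
\item For a level $t\in\R$ we put $G_t(y)=\int_0^y(f(u)-t)\,du$. Then
\begin{equation}\label{level}
Mf(x)>t\iff G_t(x+r)>G_t(x-r)\ \text{ for some } r>0 .
\end{equation}
In particular the set $\{Mf>t\}$ is open.
\item $G_t$ \emph{rises by $h$} over $[u,v]$ if $G_t(v)-G_t(u)\ge h$, and \emph{falls by $h$} if $G_t(u)-G_t(v)\ge h$. A rise persists when the level is lowered.
\item A level $t$ is \emph{regular} if a finite number $N(t)$ of points divide $\R$ into intervals on which $G_t$ is, alternately, strictly increasing and strictly decreasing. By the coarea formula almost every level is regular and $\int N(t)\,dt=\Var(f)$.
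\item $c$ and $C$ denote positive absolute constants, which may vary from line to line.
\end{enumerate}

\begin{definition}
Let $t$ be regular. A \emph{hill} of level $t$ is a maximal open interval on which $G_t$ increases. A \emph{valley} is a maximal closed interval on which $G_t$ decreases, provided it is bounded. A valley is \emph{filled} if $Mf>t$ at each of its points. An \emph{island} is a component $X$ of $\{Mf>t\}$ which meets no hill. Its \emph{height} is $\sup_X Mf-t$. We set
\begin{align*}
\Gamma(f)&=\int\#\{\text{islands of level }t\}\,dt,\\
L(f)&=\int\#\{\text{filled valleys of level }t\}\,dt .
\end{align*}
We call $2\Gamma(f)$ the \emph{created} and $2L(f)$ the \emph{destroyed} variation.
\end{definition}

\begin{remark}
Hills are contained in $\{Mf>t\}$, and $G_t$ decreases on each island. Clearly $2L(f)\le\Var(f)$. The integrands are measurable, also when the heights are restricted to an interval, since hills and components of $\{Mf>t\}$ are determined by the rational intervals they contain.
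\end{remark}

\begin{lemma}[Shape of an island]\label{shape}
Let $X=(x',x'')$ be an island of level $t$. Let $a<b$ have their midpoint in $X$ and satisfy $G_t(b)>G_t(a)$. Then $a<x'<x''<b$. The points
\[ a^+=2x''-b,\qquad b^-=2x'-a,\qquad b^+=2x''-a \]
satisfy $a<a^+<b^-<b<b^+\le b+2|X|$ and
\begin{equation}\label{reflect}
G_t(a^+)\ge G_t(b),\qquad G_t(b^-)\le G_t(a),\qquad G_t(b^+)\le G_t(a).
\end{equation}
Every island lies in a valley.
\end{lemma}

\begin{proof}
Suppose that $b\le x''\le+\infty$. As $G_t$ decreases on $X$, we must have $a<x'$. Then $x'<b^-<b$, whence $G_t(b^-)\ge G_t(b)>G_t(a)$. By (\ref{level}) this contradicts $Mf(x')\le t$. So $x''<b$ and, symmetrically, $a<x'$.

Now (\ref{reflect}) follows from (\ref{level}) at $x'$ and $x''$. If we had $b^-\le a^+$, both points would belong to $X$, and so $G_t(b^-)\ge G_t(a^+)$, contrary to (\ref{reflect}). The remaining inequalities hold because $(a+b)/2\in X$. Finally, $G_t$ has a rise over $[a,a^+]$ and another over $[b^-,b]$. Since $a^+<x''$ and $b^->x'$, there are hills on both sides of $X$.
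\end{proof}

\begin{lemma}[Balance of variation]\label{balance}
$\Var(Mf)\le\Var(f)+2\Gamma(f)-2L(f)$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma(f)<+\infty$. Let $t$ be a regular level with finitely many islands. The variation of $\one_{\{Mf>t\}}$ is the number of finite end points of the components of $\{Mf>t\}$, counted with multiplicity. Hills and filled valleys contain none of them. An unfilled valley with $k$ islands contains $2+2k$. A closed half-line on which $G_t$ decreases contains at most one. Hence
\[ \Var(\one_{\{Mf>t\}})\le N(t)+2\,\#\{\text{islands}\}-2\,\#\{\text{filled valleys}\}. \]
It remains to apply $|u-v|=\int|\one_{\{u>t\}}-\one_{\{v>t\}}|\,dt$ to the increments of $Mf$.
\end{proof}

\section{A lower bound for the destroyed variation}\label{secdips}

We shall detect filled valleys by means of the following notion. It is a closed cycle of $G_t$ in the sense of rainflow counting (see \cite{Ryc87}).

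\begin{definition}
Let $t$ be regular. A \emph{dip} of level $t$ starts at $u$ if there are $p<u<v<q$ such that
\begin{gather*}
G_t(p)<G_t(v)<G_t(u)<G_t(q),\\
G_t\le G_t(u)\ \text{ on }[p,v],\qquad G_t\ge G_t(v)\ \text{ on }[u,q].
\end{gather*}
The \emph{depth} of the dip is $G_t(u)-G_t(v)$.
\end{definition}

\begin{lemma}\label{dipfilled}
The depth is determined by $t$ and $u$, and $u$ is the left end of a filled valley of level $t$.
\end{lemma}

\begin{proof}
The point $w=\inf\{y>u\,;\,G_t(y)>G_t(u)\}$ lies in $[v,q]$. So the depth equals $G_t(u)-\min_{[u,w]}G_t$.

Since $u$ is a local maximum and $v$ a local minimum of $G_t$, the point $u$ is the left end of a valley contained in $[u,v]$. Take $x\in[u,v]$ and $r=\min(x-p,q-x)$. If $r=x-p$, then $G_t(x+r)\ge G_t(v)>G_t(x-r)$. If $r=q-x$, then $G_t(x-r)\le G_t(u)<G_t(x+r)$. In both cases $Mf(x)>t$.
\end{proof}

For a compact interval $I$ and $0<\alpha\le\beta$, let $L(I;\alpha,\beta)$ be the lower Lebesgue integral, with respect to $t$, of the number of interior points of $I$ at which there starts a dip of level $t$ and of depth in $[\alpha,\beta]$. This quantity grows with $I$ and $[\alpha,\beta]$, and it is superadditive over non-overlapping intervals. If no point of the plane belongs to more than $k$ of the sets $\operatorname{int}I_j\times[\alpha_j,\beta_j]$, then Lemma \ref{dipfilled} gives
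\begin{equation}\label{budget}
\sum_j L(I_j;\alpha_j,\beta_j)\le k\,L(f).
\end{equation}

\begin{lemma}[A fall between two rises]\label{rises}
Let $I_1,I_2,I_3$ be non-overlapping compact subintervals of $I$, listed from left to right. Let $y>0$ and $0<e\le H/2$. Suppose that $G_\lambda$ rises by $H$ over $I_1$ and over $I_3$, and that $G_{\lambda-y}$ falls by $e$ over $I_2$. Then
\[ L(I;e,H)\ge\min\Big(y,\frac{H}{2|I|}\Big). \]
\end{lemma}

\begin{proof}
Replace $I_1$ and $I_3$ with shortest subintervals $[p,p']$ and $[q',q]$ over which $G_\lambda$ rises by $H$. On each of them $G_\lambda$ attains its minimum at the left end and its maximum at the right end. Put
\[ D(t)=\max_{p\le u\le v\le q}\big(G_t(u)-G_t(v)\big). \]
The function $D$ is nondecreasing and Lipschitz with constant $|I|$. Moreover $D(0)=0$ and $D(\lambda-y)\ge e$.

Let $t<\lambda$ be regular and such that $0<D(t)<H$. Since $G_t-G_\lambda$ is strictly increasing, we have $G_t>G_t(p)$ on $(p,p']$ and $G_t(p')\ge G_t(p)+H$. As $D(t)<H$, it follows that $G_t>G_t(p)$ on all of $(p,q]$. Similarly $G_t<G_t(q)$ on $[p,q)$. Let $u<v$ realize $D(t)$. Then $G_t(p)<G_t(v)<G_t(u)<G_t(q)$, so $p<u<v<q$. By maximality $G_t\le G_t(u)$ on $[p,v]$ and $G_t\ge G_t(v)$ on $[u,q]$. Thus a dip of depth $D(t)$ starts at $u$.

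It remains to measure the set $\{t<\lambda\,;\,e\le D(t)<H\}$. If $D(\lambda)<H$, it contains $[\lambda-y,\lambda)$. Otherwise $D$ runs through $[H/2,H)$ at levels below $\lambda$, and this takes an interval of length at least $H/(2|I|)$.
\end{proof}

Taking $y=H/(2|I|)$ and $e=H/2$ we obtain

\begin{corollary}\label{rfr}
If within $I$ some $G_\lambda$ rises, then falls and then rises again, each time by $H$, then $L(I;H/2,H)\ge H/(2|I|)$.
\end{corollary}

\section{The main estimate}\label{secmain}

\begin{theorem}\label{main}
There is an absolute constant $\kappa\ge1$ such that for every $f$
\[ \Gamma(f)\le\kappa\,L(f). \]
Consequently, $\Var(Mf)\le\Var(f)+2(\kappa-1)L(f)$.
\end{theorem}

We first treat islands whose heights and averaging intervals are alike. For an interval $Q$, let $Q^*$ be the closed concentric interval of length $5|Q|$.

\begin{lemma}\label{key}
Let $\eta,R>0$, let $\eps=R\eta$ and let $Q$ be an interval of length $R$. Let $X_1,\dots,X_n$, $n\ge1$, be pairwise disjoint islands of levels $\lambda_1,\dots,\lambda_n$ and of heights at most $2\eta$. Suppose that for each $k$ there is an interval $[a_k,b_k]$, with midpoint in $X_k\cap Q$ and length in $[2R,4R]$, over which the mean of $f$ exceeds $\lambda_k+\eta$. Then
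\[ L(Q^*;\eps/4,2n\eps)\ge c\,n^{11/10}\,\eta . \]
\end{lemma}

\begin{proof}
Write $\Lambda=L(Q^*;\eps/4,2n\eps)/\eta$. We have $X_k\subset[a_k,b_k]\subset Q^*$ and
\begin{equation}\label{incr}
G_{\lambda_k}(b_k)-G_{\lambda_k}(a_k)>2\eps .
\end{equation}
Lemma \ref{shape} and Corollary \ref{rfr} with $H=2\eps$ give $\Lambda\ge1/4$. So we may assume that $n$ exceeds a large absolute constant. Put
\[ K=\lceil\sqrt n\,\rceil,\qquad s=R/K,\qquad h=\eps/2, \]
and divide $Q^*$ into $5K$ closed \emph{cells} of length $s$.

We shall repeatedly use the following consequence of (\ref{level}).
\begin{itemize}
\item[$(*)$] Let $a<b$ have their midpoint in an island $X$ of level $t$. If the pair $(a,b)$ is moved continuously, with $G_t(b)>G_t(a)$ all the time, then the inequality $a<b$ is preserved and the midpoint stays in $X$.
\end{itemize}

\noindent\emph{Step 1. Good islands.}\ \ The islands are disjoint, so at least $n/2$ of them satisfy
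\begin{equation}\label{narrow}
|X_k|\le 10R/n .
\end{equation}
By the bound on the height, the integral of $f-\lambda_k$ over $[a_k+s,b_k-s]$ is at most $8\eps$. In view of (\ref{incr}), its integral over one of the intervals $[a_k,a_k+s]$, $[b_k-s,b_k]$ is at least $-4\eps$. The statement of the lemma has a mirror image, in which a dip is located at $v$ instead of $u$. All our lower bounds come from Lemma \ref{rises}, whose hypotheses are symmetric, so the two alternatives are treated in the same way. We therefore assume that at least $n/4$ islands satisfy both (\ref{narrow}) and
\begin{equation}\label{heavy}
G_{\lambda_k}(b_k)-G_{\lambda_k}(b_k-s)\ge-4\eps .
\end{equation}
These islands will be called \emph{good}.

\medskip
\noindent\emph{Step 2. Pieces.}\ \ Say that an interval has a \emph{cap} if it contains points $y_1<y_2<y_3$ such that for some $t$
\[ G_t(y_2)>\max\big(G_t(y_1),G_t(y_3)\big)+h . \]
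Say that it has a \emph{cup} if the same holds for $-G_t$. Divide each cell, from left to right, into closed \emph{pieces}, taking each time the longest interval which has no cap or has no cup. The procedure terminates, for an interval shorter than $h/\sup f$ has no cap. Let $m_i$ be the number of pieces in the $i$-th cell and let $S=\sum_i m_i^2$.

The union of two consecutive pieces of a cell has both a cap and a cup. Hence four consecutive pieces contain a cap, of level $t_1$ say, followed by a cup of level $t_2$. At the level $\min(t_1,t_2)$ both rises persist, and so does one of the two falls between them. The $i$-th cell contains $k_i=\lfloor m_i/4\rfloor$ non-overlapping intervals of this kind, and the reciprocals of their lengths add up to at least $k_i^2/s$. By Corollary \ref{rfr}, $\Lambda\eta\ge\sum_i hk_i^2/(2s)$, that is, $\sum_ik_i^2\le4\Lambda/K$. Since $m_i\le4k_i+3$, we get
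\begin{equation}\label{squares}
S\le C\,(\Lambda/K+K).
\end{equation}

\noindent\emph{Step 3. Labels.}\ \ For each $k$ choose a piece $P$ containing $a_k$. If $P$ has no cap, put $\tilde a_k=a_k$ and call $P$ the \emph{left label} of $X_k$. Otherwise $P$ has no cup. Then it has an end point $\tilde a_k$ such that $G_{\lambda_k}\le G_{\lambda_k}(a_k)+h$ between $a_k$ and $\tilde a_k$, and we take $\{\tilde a_k\}$ for the left label. In both cases the left label has no cap and contains $\tilde a_k$, and $|\tilde a_k-a_k|\le s$.

In the same way, starting from a piece containing $b_k$, we define a point $\tilde b_k$ and the \emph{right label}. The latter has no cup and contains $\tilde b_k$, and $G_{\lambda_k}\ge G_{\lambda_k}(b_k)-h$ between $b_k$ and $\tilde b_k$. By (\ref{incr}) and $(*)$, the intervals $[\tilde a_k,b_k]$ and $[\tilde a_k,\tilde b_k]$ have their midpoints in $X_k$, and $G_{\lambda_k}$ rises by $2h$ over each of them.

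We claim that an island is determined by its two labels. Suppose that $X_1$ and $X_2$ have the same labels and that $\lambda_1\le\lambda_2$. Then $G=G_{\lambda_1}$ rises by $2h$ over $[\tilde a_1,\tilde b_1]$ and over $[\tilde a_2,\tilde b_2]$. Let $\{i,j\}=\{1,2\}$ be such that $G(\tilde a_j)\le G(\tilde a_i)$. Move one end point at a time along
\[ (\tilde a_i,\tilde b_i)\longrightarrow(\tilde a_j,\tilde b_i)\longrightarrow(\tilde a_j,\tilde b_j). \]
At these three pairs $G(b)-G(a)\ge2h$. The left label has no cap and the right label has no cup, so $G(b)-G(a)\ge h$ along the whole path. By $(*)$ the midpoint of $[\tilde a_2,\tilde b_2]$ belongs to $X_1$ as well as to $X_2$, which is impossible.

\medskip
\noindent\emph{Step 4. Counting.}\ \ For each left label count the cells containing the pieces chosen for the points $b_k$ of the good islands with this label. Let $q\le5K$ be the largest of these numbers. Each piece gives rise to at most three labels of either kind. By the Cauchy--Schwarz inequality there are at most $3\sqrt{5KS}$ left labels and, by Step 3, each of them is carried by at most $3\sqrt{qS}$ good islands. Together with (\ref{squares}) this yields
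\[ n\le C\sqrt{qK}\,S\le C\sqrt{q/K}\,(\Lambda+n). \]
If $q\le n^{3/10}$, then $\sqrt{q/K}\le n^{-1/10}$, and so $\Lambda\ge c\,n^{11/10}$ for large $n$.

\medskip
\noindent\emph{Step 5. The case $q>n^{3/10}$.}\ \ Take a left label realizing $q$ and one good island with this label for each of the $q$ cells. Keeping every third cell we obtain at least $q/3$ islands, which we renumber so that $b_{j+1}-b_j\ge2s$. The intervals $[b_j-s,b_{j+1}]$ with odd $j$ do not overlap and lie in $Q^*$. There are at least $q/8$ of them, so at least $q/16$ have length not exceeding $80R/q\le R$. We shall prove that each such interval $I$ satisfies
\begin{equation}\label{row}
L(I;\eps,2n\eps)\ge c\sqrt n\,q\,\eta .
\end{equation}
This will give $\Lambda\ge c\sqrt n\,q^2\ge c\,n^{11/10}$ and end the proof.

To simplify the notation let $I=[b_1-s,b_2]$. Put
\[ \lambda=\min(\lambda_1,\lambda_2),\qquad y=n\eta/80,\qquad H=\sqrt n\,\eps/200 . \]
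By (\ref{heavy}), $G_{\lambda-y}$ rises by $ys-4\eps\ge H$ over $[b_1-s,b_1]$ and over $[b_2-s,b_2]$. We claim that $G_{\lambda-2y}$ falls by $\eps$ over a subinterval of $[b_1,b_2-s]$.

Suppose first that $\lambda_2\ge\lambda_1-2y$. By (\ref{reflect}) and (\ref{incr}), $G_{\lambda_1}$ falls by $2\eps$ over $[b_1,b_1^+]$. By (\ref{narrow}) this interval has length at most $20R/n\le s$. Since $\lambda-2y\ge\lambda_1-4y$, the fall of $G_{\lambda-2y}$ is at least $2\eps-4y\cdot20R/n=\eps$.

Now let $\lambda_2<\lambda_1-2y$ and write $G=G_{\lambda_2}$. As $G_{\lambda_1}(b_1)>G_{\lambda_1}(\tilde a_1)$, we have
\[ G(b_1)-G(\tilde a_1)\ge2y(2R-s)\ge3yR . \]
Let $\tilde a$ be that of the points $\tilde a_1,\tilde a_2$ at which $G$ is smaller. The common left label has no cap, so by $(*)$ the midpoint of $[\tilde a,b_2]$ lies in $X_2$. The height of $X_2$ is at most $2\eta$, whence
\[ G(b_2)-G(\tilde a_1)\le G(b_2)-G(\tilde a)\le 2\eta\cdot5R=10\eps . \]
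These two inequalities and (\ref{heavy}) give $G(b_1)-G(b_2-s)\ge3yR-14\eps$. Since $|I|\le R$, the fall of $G_{\lambda-2y}$ over $[b_1,b_2-s]$ is at least $yR-14\eps\ge\eps$. The claim is proved.

Lemma \ref{rises}, applied at the level $\lambda-y$, now gives
\[ L(I;\eps,H)\ge\min\Big(y,\frac{Hq}{160R}\Big)\ge c\sqrt n\,q\,\eta, \]
because $q\le10\sqrt n$. Hence (\ref{row}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The letters $\eta$, $R$ and $\eps$ will run over the integer powers of $2$. Call an island an \emph{$\eta$-island} if its height lies in $(\eta,2\eta]$, and let $\gamma_\eta(t)$ be the number of $\eta$-islands of level $t$. Two islands which intersect are nested. If both are $\eta$-islands, their levels must then differ by less than $\eta$. So for each $t$ the $\eta$-islands with levels in $t+\eta\Z$ are pairwise disjoint. Since
\[ \Gamma(f)=\sum_\eta\int_0^{\eta}\sum_{l\in\Z}\gamma_\eta(t+l\eta)\,dt, \]
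it is enough to prove that
\begin{equation}\label{goal}
\sum_\eta\eta\,\#\mathcal X_\eta\le C\,L(f)
\end{equation}
whenever each $\mathcal X_\eta$ is a finite family of pairwise disjoint $\eta$-islands and only finitely many of these families are non-empty.

For $X\in\mathcal X_\eta$ of level $\lambda$ choose an interval $[a,b]$, with midpoint in $X$, over which the mean of $f$ exceeds $\lambda+\eta$. Define $R$ by $2R\le b-a<4R$. Let $Q$ be the dyadic interval of length $R$ containing the midpoint, and let $\eps=R\eta$. Denote by $n(\eps,Q)$ the number of islands which produce the pair $(\eps,Q)$. They all belong to the same family $\mathcal X_\eta$, so Lemma \ref{key} applies to them. The left-hand side of (\ref{goal}) is at most
\[ \sum_{p\ge0}\sum_\eps\sum_{Q\in\mathcal Q(p,\eps)}\frac{2^{p+1}\eps}{|Q|},\quad\text{where}\quad \mathcal Q(p,\eps)=\{Q\,;\,2^p\le n(\eps,Q)<2^{p+1}\}. \]

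Fix $p$ and $\eps$. Go through $\mathcal Q(p,\eps)$ in the order of \emph{increasing} length, and select $Q$ whenever $Q^*$ is disjoint from $Q_0^*$ for all previously selected $Q_0$. For each $Q\in\mathcal Q(p,\eps)$ there is then a selected $Q_0$ with $|Q_0|\le|Q|$ and $Q_0^*\cap Q^*\ne\emptyset$. A given $Q_0$ serves at most $11$ intervals $Q$ of each length. Summing a geometric series and using Lemma \ref{key} with $n=2^p$, we obtain
\begin{align*}
\sum_{Q\in\mathcal Q(p,\eps)}\frac{2^{p+1}\eps}{|Q|}
&\le22\sum_{Q_0\text{ selected}}\frac{2^{p+1}\eps}{|Q_0|}\\
&\le C\,2^{-p/10}\sum_{Q_0\text{ selected}}L(Q_0^*;\eps/4,2^{p+1}\eps).
\end{align*}
For fixed $p$, a positive number belongs to at most $p+4$ of the intervals $[\eps/4,2^{p+1}\eps]$. So by (\ref{budget}) the left-hand side of (\ref{goal}) does not exceed
\[ C\sum_{p\ge0}(p+4)\,2^{-p/10}\,L(f). \]
This proves the first statement. The second follows from Lemma \ref{balance}.
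\end{proof}

\begin{remark}
Since $2L(f)\le\Var(f)$, Theorem \ref{main} contains Kurka's inequality (\ref{kurka}) with $C=\kappa$. That inequality was not used in the proof.
\end{remark}

The next example shows that the order of our estimate is right even when $L(f)/\Var(f)$ is small, and that no constant below one is possible.

\begin{example}
For $0<\delta<1/4$ let
\[ f_\delta=\delta^{-1}\big(\one_{[0,1)}+\one_{[0,\delta)}+\one_{[1-\delta,1)}\big). \]
The only valley is $[\delta,1-\delta]$, and it occurs at the levels in $(1/\delta,2/\delta)$. Take $x\in[\delta,1/2]$. The integral of $f_\delta$ over $[x-r,x+r]$ is a convex function of $r\in[0,x]$, and $f_\delta(x-r)+f_\delta(x+r)\le2/\delta$ for $r>x$. So $Mf_\delta(x)$ is the mean over $[0,2x]$. It follows that $Mf_\delta-1/\delta$ decreases to the value $1/(1-\delta)$ at $x=(1-\delta)/2$, and then increases to $2$ at $x=1/2$. By symmetry,
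\[ L(f_\delta)=\frac1{1-\delta},\qquad \Gamma(f_\delta)=\frac{1-2\delta}{1-\delta},\qquad \Var(f_\delta)=\frac4\delta . \]
\end{example}

\begin{question}
Does Theorem \ref{main} hold with $\kappa=1$? By Lemma \ref{balance} this would give the conjectured inequality $\Var(Mf)\le\Var(f)$.
\end{question}

\section{Extensions}\label{secext}

\subsection{Comparison with the uncentered operator}

The destroyed variation is bounded by the deficit in the inequality of Aldaz and P\'erez L\'azaro. This allows us to state the result without mentioning valleys.

\begin{theorem}\label{uncentered}
Let $\theta=1/\kappa$. For every $f:\R\to\R$ of bounded variation
\[ \theta\Var(Mf)+(1-\theta)\Var(\Mu f)\le\Var(f). \]
Equality holds for the indicator function of a bounded interval of positive length.
\end{theorem}

\begin{proof}
We may assume that $f$ is as in Section \ref{secdef}. For regular $t$, the set $\{\Mu f>t\}$ is a union of open intervals over which the mean of $f$ exceeds $t$, and each of them meets a hill. So $\Mu f$ has no islands. Moreover, $\Mu f\ge Mf>t$ on hills and on filled valleys. The count made in the proof of Lemma \ref{balance} therefore gives
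\[ \Var(\Mu f)\le\Var(f)-2L(f). \]
Multiply this by $1-\theta$, multiply the second inequality of Theorem \ref{main} by $\theta$, and add. For the indicator of an interval all three variations are equal to $2$.
\end{proof}

Theorem \ref{uncentered} is (\ref{intro}) with $C=\kappa-1$. It has two immediate consequences.

\begin{corollary}\mbox{}
\begin{description}
\item[(i)] The operator $\theta M+(1-\theta)\Mu$ does not increase variation.
\item[(ii)] If $\Var(f_n)=1$ and $\Var(\Mu f_n)\to1$, then $\limsup_n\Var(Mf_n)\le1$.
\end{description}
\end{corollary}

\subsection{Functions on the integers}

For $g:\Z\to[0,+\infty)$ let $\Var(g)=\sum_k|g(k+1)-g(k)|$ and
\[ M_\Z g(k)=\sup_{r=0,1,2,\dots}\frac1{2r+1}\sum_{|j-k|\le r}g(j). \]

\begin{theorem}
Let $\Var(g)<+\infty$ and let $V=\{k\,;\,g(k-1)>g(k)\le g(k+1)\}$. Then
\[ \Var(M_\Z g)\le\Var(g)+2(\kappa-1)\sum_{k\in V}\big(M_\Z g(k)-g(k)\big). \]
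\end{theorem}

\begin{proof}
We use the embedding into the line, as in \cite{BW21}. Let $f=g(k)$ on $[k-1/2,k+1/2)$, so that $\Var(f)=\Var(g)$. The mean of $f$ over $[k-r,k+r]$ is monotone in $r$ between consecutive points of $\Z+1/2$. Hence $Mf(k)=M_\Z g(k)$, and $\Var(M_\Z g)\le\Var(Mf)$.

In a valley of level $t$, the leftmost integer $k$ at which $g$ attains its minimum over the valley belongs to $V$. If the valley is filled, then $g(k)<t<M_\Z g(k)$. Integration in $t$ gives $L(f)\le\sum_{k\in V}\big(M_\Z g(k)-g(k)\big)$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
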